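\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sub}{\subseteq}
\newcommand{\dd}[1]{^{\langle #1\rangle}}
\begin{document}
\begin{center}
{\Large\bf Lacunary shifts give rise to non-analytic\\[2mm]
Lie groups in positive characteristic}\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
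\noindent
Gl\"ockner showed that, over a local field of positive characteristic,
a smooth Lie group may have no analytic structure, and a $C^n$-Lie group
may have no $C^{n+1}$-structure, compatible with its topology.
We give a short and elementary proof. One linear relation between Taylor
polynomials replaces the structure theory of totally disconnected groups
used in the original argument.
\end{abstract}
{\footnotesize Subject classification: 22E20 (main); 22D05, 26E30.}\\[3mm]
\begin{center}
{\large\bf Introduction}
\end{center}
For finite-dimensional real Lie groups, differentiability of the group
operations can always be improved to analyticity by a change of charts
(see \cite[\S4.4]{MaZ}). The same holds over local fields of
characteristic~$0$, as Gl\"ockner~\cite{ANA} deduced from the work of
Lazard~\cite{Laz}; differentiability is then meant in the sense of
Bertram, Gl\"ockner and Neeb~\cite{DIF}.
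That no such improvement is possible in positive characteristic is the
main result of~\cite{Glo}. Our purpose is to give a simpler proof of
it.\\[4mm]
{\bf Main Theorem} (Gl\"ockner).
{\em Over every local field $\K$ of positive characteristic,
the following groups exist\/}:
\begin{itemize}
\item[(a)]
{\em A smooth Lie group of dimension one whose underlying topological
group cannot be made a $\K$-analytic Lie group of any dimension.}
\item[(b)]
{\em For each $n\geq 1$, a $C^n$-Lie group of dimension one whose
underlying topological group cannot be made a $C^{n+1}$-Lie group
over~$\K$ of any dimension.}
\end{itemize}
(Part (a) is Theorem~\ref{thma}, and part (b) is Theorem~\ref{thmb}.)\\[3mm]
The proof in~\cite{Glo}, which is the only earlier one known to us, uses
groups of the form $\K\rtimes\langle \alpha,\tau\rangle$. Here
$\K=\F_q(\!(X)\!)$, $\tau$ is multiplication by~$X$, and
$\alpha=\id+\beta$ for an additive map~$\beta$ which vanishes to high
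order at~$0$. The difficulty is that a competing Lie group structure may
have any dimension~$d$, with charts that bear no evident relation to the
field structure. It is overcome in~\cite{Glo} by showing that the norm of
$x\in\K$ in such a chart is comparable to $|x|^{1/d}$. This
``calibration'' rests on Willis' theory~\cite{Wil}, on results about the
scale and the contraction groups of $C^1$-automorphisms, on an analysis
of eigenvalues, and on a quantitative inverse function theorem.\\[3mm]
We keep the shape of these groups, but choose~$\beta$ so that no
calibration is needed. Given a lacunary sequence $m_1<m_2<\cdots$,
our~$\beta$ sends $X^{m_k}$ to $X^{m_{k+1}}$ and kills all other
monomials. In any competing chart of class~$C^N$, the Taylor polynomials
of $\beta,\beta\tau,\beta\tau^2,\ldots$ are linearly dependent, simply
because they lie in a finite-dimensional space. Lacunarity allows us to
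isolate one term of the resulting relation, and we find that $\beta$
vanishes to order greater than~$N$ along its own image
(Proposition~\ref{key}). Both parts of the theorem follow in a few lines.
Apart from the facts of basic calculus listed in Section~\ref{secprel},
everything is proved here.\\[3mm]
The semidirect product, the perturbation $\id+\beta$, and the idea of
refuting analyticity by a map which vanishes to infinite order are taken
from~\cite{Glo}. Lemma~\ref{flat} is a variant of a criterion of
Schikhof \cite[Thm.\,29.12]{Sch}, and Lemma~\ref{taylor} is a form of
Taylor's formula (cf.\ \cite[\S5]{DIF}). Groups of lacunary series also
occur in~\cite{NON}, as examples of closed subgroups that are not Lie
subgroups. The new ingredients are the choice of~$\beta$ and the argument
of Section~\ref{seckey}.

\section{Notation and basic facts}\label{secprel}
We fix our conventions and state the results from calculus that will be
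used.

\begin{numba}
By the classification of local fields~\cite{Wei}, we may take
$\K=\F_q(\!(X)\!)$, with the absolute value for which $|X|=q^{-1}$.
The space $\K^d$ carries the maximum norm~$\|.\|$ and has standard basis
$e_1,\ldots,e_d$. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.
The notation $g=o(h)$ means that, for each $\varepsilon>0$, the norm
of~$g$ is eventually at most $\varepsilon h$ (with $0^0:=1$).
\end{numba}

\begin{numba}
Let $U\sub\K^d$ be open. As in~\cite{DIF}, a map $f\colon U\to\K^e$
is $C^0$ if it is continuous. For $n\in\N$, it is $C^n$ if it is
continuous and
\[
f(u+tw)-f(u)\;=\;t\,f^{[1]}(u,w,t)
\]
for a $C^{n-1}$-map $f^{[1]}$ on
$\{(u,w,t)\in U\times\K^d\times\K\colon u+tw\in U\}$.
{\em Smooth\/} means $C^n$ for all~$n$.
The class $C^n$ is local and closed under composition, and it contains
the analytic maps, that is, those given locally by convergent power series
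\cite[La.\,4.9, Prop.\,4.5, Prop.\,7.20]{DIF}.
Manifolds and Lie groups of each class are defined by charts as usual.
As in~\cite{Glo}, they are finite-dimensional.
\end{numba}

\begin{numba}\label{divdiff}
The {\em divided differences\/} of $f\colon\K\to\K$ are the symmetric
functions of tuples $x=(x_0,\ldots,x_k)$ with pairwise distinct entries
determined by $f\dd{0}=f$ and
\begin{equation}\label{rec}
f\dd{k}(x)\;=\;
\frac{f\dd{k-1}(x^{(j)})-f\dd{k-1}(x^{(i)})}{x_i-x_j}
\qquad (i\neq j),
\end{equation}
where $x^{(i)}$ arises from $x$ by omitting~$x_i$.
The map $f$ is $C^n$ if and only if $f\dd{k}$ extends continuously
to~$\K^{k+1}$ for $k=0,\ldots,n$ \cite[Prop.\,6.9]{DIF}.
\end{numba}

\begin{numba}\label{identity}
If $f$ is analytic near $0\in\K^d$ and $f(u)=o(\|u\|^N)$ as $u\to0$ for
all~$N$, then $f$ vanishes near~$0$. Otherwise its power series has a
lowest non-zero homogeneous part~$P$, of degree~$N$ say. As $\K$ is
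infinite, $P(w)\neq0$ for some~$w$, and then $t^{-N}f(tw)\to P(w)\neq 0$
as $t\to0$.
\end{numba}

\section{Two lemmas on {\boldmath $C^n$}-maps}
The first lemma will provide our Lie group structures, and the second
will be used to exclude better ones.

\begin{la}\label{flat}
Let $n\in\N$. If $f\colon\K\to\K$ is additive and $f(x)=o(|x|^n)$ as
$x\to0$, then $f$ is~$C^n$.
\end{la}
\begin{proof}
Clearly $f$ is continuous. For a tuple $x$, put
$\delta(x):=\max_{i,j}|x_i-x_j|$. We show by induction on $k=1,\ldots,n$
that $f\dd{k}$ has a continuous extension to $\K^{k+1}$ such that
\begin{equation}\label{small}
f\dd{k}(x)\;=\;o\big(\delta(x)^{n-k}\big)\qquad\mbox{as $\,\delta(x)\to0$.}
\end{equation}
The right hand side of (\ref{rec}) is continuous on the open set where
$x_i\neq x_j$. Since tuples with distinct entries are dense, these
functions agree on overlaps and extend $f\dd{k}$ continuously to the set
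where $\delta(x)>0$. For such~$x$, choose $i,j$ with
$|x_i-x_j|=\delta(x)$. The numerator in (\ref{rec}) is then
$o(\delta(x)^{n-k+1})$: for $k=1$ it equals $f(x_i-x_j)$, and for $k>1$
we use the inductive hypothesis, as omitting an entry does not
increase~$\delta$. This gives (\ref{small}) for $\delta(x)>0$. Because
$k\leq n$, setting $f\dd{k}(x):=0$ for $\delta(x)=0$ completes the
continuous extension. Now apply {\bf\ref{divdiff}}.
\end{proof}

\begin{la}\label{taylor}
Let $N\in\N_0$ and let $f$ be a $\K^e$-valued $C^N$-map on a ball around
$0\in\K^d$. Then $f(u)=P(u)+o(\|u\|^N)$ as $u\to0$, for some polynomial
map~$P$ of degree at most~$N$.
\end{la}
\begin{proof}
For $N=0$, this is continuity. For $N\geq1$, we change one coordinate at
a time, as in Hadamard's lemma:
\[
f(u)\;=\;f(0)+\sum_{i=1}^d u_i\,
f^{[1]}(u_1e_1+\cdots+u_{i-1}e_{i-1},\,e_i,\,u_i).
\]
The factor following $u_i$ is a $C^{N-1}$-function of~$u$, and the
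assertion follows by induction.
\end{proof}

\section{Lacunary shifts and the associated groups}\label{secgroups}
We now construct the groups. They depend on a sequence which will be
specified in Sections~\ref{seca} and~\ref{secb}.

\begin{numba}
Let $n\in\N$, and let $m_1<m_2<\cdots$ be positive integers such that
\begin{equation}\label{gap}
m_{k+1}-n\,m_k\;\to\;\infty\qquad\mbox{as $\,k\to\infty$.}
\end{equation}
In particular, the gaps $m_{k+1}-m_k$ tend to infinity. Define additive
maps $\beta,\alpha,\tau\colon\K\to\K$ by
\[
\beta\Big(\sum_j a_jX^j\Big):=\sum_{k=1}^\infty a_{m_k}X^{m_{k+1}},
\qquad \alpha:=\id+\beta,\qquad \tau(x):=Xx.
\]
\end{numba}

\begin{la}\label{auto}
The map $\alpha$ is an automorphism of $(\K,+)$, and both $\alpha$ and
$\alpha^{-1}$ are~$C^n$.
\end{la}
\begin{proof}
Suppose that $x=\sum_j a_jX^j$ has $\beta(x)\neq0$, and let $k$ be least
with $a_{m_k}\neq0$. Then $|x|\geq q^{-m_k}$ and
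$|\beta(x)|=q^{-m_{k+1}}$, so that
\[
|\beta(x)|\leq q^{-1}|x|\qquad\mbox{and}\qquad
|\beta(x)|\leq q^{-(m_{k+1}-nm_k)}\,|x|^n.
\]
By the first inequality, $\alpha$ is an isometry with inverse
$\sum_{j\geq0}(-\beta)^j$. Since $k\to\infty$ as $x\to0$, the second
inequality and (\ref{gap}) give $\beta(x)=o(|x|^n)$. Hence also
$\beta(\alpha^{-1}(x))=o(|x|^n)$. By Lemma~\ref{flat}, both
$\alpha=\id+\beta$ and $\alpha^{-1}=\id-\beta\alpha^{-1}$ are~$C^n$.
\end{proof}

\begin{numba}\label{group}
Let $\Gamma$ be the group of automorphisms of $(\K,+)$ generated by
$\alpha$ and~$\tau$. We give $\Gamma$ the discrete topology, and
\[
G\;:=\;\K\rtimes\Gamma
\]
the product topology. The projections $\K\times\{\gamma\}\to\K$ form an
atlas for~$G$. In these charts, multiplication and inversion read
$(x,y)\mapsto x+\gamma(y)$ and $x\mapsto-\gamma^{-1}(x)$, with
$\gamma\in\Gamma$. By Lemma~\ref{auto}, $G$ is therefore a
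one-dimensional $C^n$-Lie group. If (\ref{gap}) holds for every~$n$, then
$G$ is a smooth Lie group.
\end{numba}

\section{The shift in an arbitrary chart}\label{seckey}
This section contains the main step. It applies to every Lie group
structure on the topological group~$G$.

\begin{numba}\label{setting}
Let $N\in\N$, and suppose that $G$ is given any $C^N$-Lie group structure
compatible with its topology, of dimension~$d$ say. It induces such a
structure on the open subgroup $\K=\K\times\{\id\}$. For this structure,
$\alpha$, $\tau$ and $\tau^{-1}$ are~$C^N$, because they are restrictions
of inner automorphisms of~$G$. So is $\beta\colon x\mapsto\alpha(x)-x$.
Choose a chart $\phi$ of this structure, from a $0$-neighbourhood in~$\K$
onto a ball in~$\K^d$, with $\phi(0)=0$. Put
\[
\nu(x)\;:=\;\|\phi(x)\|.
\]
Then $\nu(x)>0$ for $x\neq0$, and $x\to0$ if and only if $\nu(x)\to0$.
If $\gamma$ is $\beta$ or an integer power of~$\tau$, then
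$\phi\gamma\phi^{-1}$ is $C^1$ near~$0$ and fixes~$0$. Hence, by the
first order case of Lemma~\ref{taylor},
\begin{equation}\label{lip}
\nu(\gamma(x))\;=\;O(\nu(x))\qquad\mbox{as $\,x\to0$.}
\end{equation}
Finally, let $V\sub\K$ be the set of all series
$\sum_{k\geq1} b_kX^{m_k}$ with $b_k\in\F_q$. It contains $\beta(\K)$.
\end{numba}

\begin{prop}\label{key}
With the notation of {\bf\ref{setting}}, we have
\[
\nu(\beta(y))\;=\;o\big(\nu(y)^N\big)\qquad\mbox{as $\,y\to0$ in~$V$.}
\]
\end{prop}
\begin{proof}
Let $D$ be the dimension of the space of polynomial maps $\K^d\to\K^d$ of
degree at most~$N$. The $D+1$ maps
\[
f_j\;:=\;\phi\,\beta\,\tau^j\phi^{-1}\qquad(j=0,\ldots,D)
\]
are defined and $C^N$ near~$0$, and the polynomials attached to them by
Lemma~\ref{taylor} are linearly dependent. Thus there are
$c_0,\ldots,c_D\in\K$, with $c_i\neq0$ for some~$i$, such that
\begin{equation}\label{relation}
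\sum_{j=0}^D c_jf_j(u)\;=\;o(\|u\|^N)\qquad\mbox{as $\,u\to0$.}
\end{equation}
Let $y\in V$ be close to~$0$. Then only exponents $m_k$ with large~$k$
occur in~$y$, and each of these differs by more than~$D$ from every other
member of the sequence. Consequently $\beta(X^sy)=0$ whenever
$0<|s|\leq D$. At the point $u:=\phi(X^{-i}y)$, we therefore have
$f_j(u)=\phi(\beta(X^{j-i}y))=0$ for $j\neq i$, while
$f_i(u)=\phi(\beta(y))$. Now (\ref{relation}) and (\ref{lip}) yield
\[
|c_i|\,\nu(\beta(y))\;=\;o\big(\nu(X^{-i}y)^N\big)\;=\;o\big(\nu(y)^N\big),
\]
as required.
\end{proof}

\section{Smooth Lie groups with no analytic structure}\label{seca}
For part (a) of the Main Theorem, we apply the shift twice.

\begin{thm}\label{thma}
Let $m_k:=k!$. Then the group $G$ from {\bf\ref{group}} is a
one-dimensional smooth $\K$-Lie group, and no $\K$-analytic Lie group
structure on~$G$ is compatible with its topology.
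\end{thm}
\begin{proof}
As $m_{k+1}-nm_k=(k+1-n)\,k!$, condition (\ref{gap}) holds for every~$n$.
Thus $G$ is a one-dimensional smooth Lie group, by {\bf\ref{group}}.

Suppose that $G$ has a compatible analytic structure, and take $\phi$ in
{\bf\ref{setting}} to be an analytic chart. Then Proposition~\ref{key}
holds for all~$N$, with the same~$\phi$. Since $\beta(x)\in V$, it
combines with (\ref{lip}) to give
\[
\nu(\beta^2(x))\;=\;o\big(\nu(\beta(x))^N\big)\;=\;o\big(\nu(x)^N\big)
\qquad\mbox{as $\,x\to0$,}
\]
for all~$N$. The map $\phi\beta^2\phi^{-1}$ is analytic near~$0$, because
the inner automorphisms and the group operations of~$G$ are analytic.
By {\bf\ref{identity}}, it vanishes near~$0$, and hence so
does~$\beta^2$. This is false, since $X^{m_k}\to0$ and
$\beta^2(X^{m_k})=X^{m_{k+2}}\neq0$.
\end{proof}

\section{{\boldmath $C^n$}-Lie groups with no
{\boldmath $C^{n+1}$}-structure}\label{secb}
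For part (b), we compare the speeds at which the orbits of $\beta$
and~$\tau$ approach~$0$.

\begin{thm}\label{thmb}
Let $n\in\N$ and $m_k:=k^2n^k$. Then the group $G$ from {\bf\ref{group}}
is a one-dimensional $\K$-Lie group of class~$C^n$, and no $\K$-Lie group
structure of class~$C^{n+1}$ on~$G$ is compatible with its topology.
\end{thm}
\begin{proof}
As $m_{k+1}-nm_k=(2k+1)\,n^{k+1}$, condition (\ref{gap}) holds.
Thus $G$ is a one-dimensional $C^n$-Lie group, by {\bf\ref{group}}.

Suppose that $G$ has a compatible $C^{n+1}$-structure, and apply
{\bf\ref{setting}} with $N=n+1$. For large~$m$, the number
$v(m):=-\log\nu(X^m)$ is defined and positive. By (\ref{lip}) for
$\gamma=\tau^{-1}$, there is a constant~$C$ such that
$v(m+1)\leq v(m)+C$ for all large~$m$. Hence $v(m)=O(m)$.
On the other hand, Proposition~\ref{key} for $y=X^{m_k}$ gives
\[
v(m_{k+1})\;\geq\;(n+1)\,v(m_k)\qquad\mbox{for all large~$k$.}
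\]
Therefore $(n+1)^k=O(v(m_k))=O(k^2n^k)$, which is impossible.
\end{proof}

\begin{rem}
Like the groups in~\cite{Glo}, our examples are second countable and
compactly generated: $G$ is generated by $\F_q[\![X]\!]$, $\alpha$
and~$\tau$. They also contain the analytic group~$\K$ as an open
subgroup. So they do not settle Problems~1 and~2 of~\cite{Glo}, which ask
whether the differentiability class can always be improved on some open
subgroup.
\end{rem}

\end{document}
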